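\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\Sy{\mathbb S}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\re{\operatorname{Re}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title[Polynomiality of characteristic numbers]{Complete quadrics: polynomiality of all characteristic numbers and bimodality of the ML-degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka proved that the ML-degree $\phi(n,d)$ of a general linear concentration model is a polynomial in $n$. They asked which other intersection numbers on the variety of complete quadrics share this property. We prove it for all characteristic numbers in their question, with a closed formula, the exact degree and a reciprocity law. We also prove it for a ring of stable classes that surjects onto the rational cohomology of every variety of complete quadrics. Finally, we show that for large $d$ the normalized coefficients of $\phi(n,d)$ approach a mixture of two Poisson laws. In particular, their absolute values are not unimodal.
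\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The ML-degree and characteristic numbers}
A linear concentration model is a family of Gaussian distributions whose inverse covariance matrices lie in a linear space $\cL$ of symmetric $n\times n$ matrices. For general $\cL$ of dimension $d$, the number $\phi(n,d)$ of complex critical points of the likelihood is the degree of the projective variety $\cL^{-1}$ of inverses \cite{SU}. The main theorem of \cite{MMMSV} says that $\phi(n,d)$ is a polynomial in $n$.

This number belongs to a classical family. Let $CQ_n$ be the variety of complete quadrics, of dimension $N=\binom{n+1}2-1$. Let $L_c$ be the class of quadrics in $\PP^{n-1}$ tangent to a given $\PP^{c-1}$. We put $L_0=L_n=0$ and $H=L_{n-1}$.

\begin{defi}
For positive integers $\mathbf c=(c_1,\dots,c_k)$ and $n\ge\max c_i$, the \emph{characteristic number} is
\[\phi_{\mathbf c}(n)=\int_{CQ_n}L_{c_1}\cdots L_{c_k}H^{N-k},\]
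understood to be $0$ if $k>N$.
\end{defi}

The ML-degree is the case $\mathbf c=(1,\dots,1)$, $k=d-1$. Question 8.4 of \cite{MMMSV} asks whether every $\phi_{\mathbf c}$ is a polynomial, and which other cohomology classes may replace $L_{c_1}\cdots L_{c_k}$. Dinu, Micha{\l}ek and Seynnaeve \cite{DMS} propose a general program for questions of this kind. Manivel \cite{Man} computed the products of at most three factors $L_1,L_2$. On the side of $\phi(n,d)$, leading coefficients of the underlying Lascoux polynomials are found in \cite{BCMVV}. Ga{\l}\k{a}zka \cite{Gal} proved that $\phi(0,d)=(-1)^{d-1}$ and $\phi(-1,d)=(-2)^{d-1}$.

Our first result settles the first part of the question.

\begin{thm}\label{thm:poly}
On its whole domain $n\ge\max c_i$, the function $\phi_{\mathbf c}$ is a polynomial of degree exactly $k$. This polynomial satisfies $\phi_{\mathbf c}(0)=\prod_i(-c_i)$ and
\[\phi_{\mathbf c}(-n)=(-1)^k\sum_{S\subseteq\{1,\dots,k\}}\phi_{\mathbf c_S}(n)\prod_{i\notin S}2c_i,\]
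where $\mathbf c_S=(c_i)_{i\in S}$ and $\phi_\emptyset=1$.
\end{thm}

Ga{\l}\k{a}zka's identities are the cases $n=0,1$ for $\mathbf c=(1,\dots,1)$. Theorem \ref{thm:poly} follows from a closed formula in Schur $P$-functions, Theorem \ref{thm:formula}. That formula is a counterpart, for arbitrary tangency conditions, of the Nie--Ranestad--Sturmfels formula proved in \cite{MMMSV}.

\subsection*{Arbitrary cohomology classes}
The second part of the question requires a way to compare classes on different varieties $CQ_n$. We use the embedding $A\mapsto A\oplus1$ of symmetric matrices. A sequence of equivariant classes compatible with it is called \emph{stable} (Definition \ref{def:stable}). A stable class $\alpha$ of degree $k$ gives a class $\bar\alpha_n\in H^{2k}(CQ_n,\QQ)$ for every $n$.

\begin{thm}\label{thm:stable}
For each stable class $\alpha$ of degree $k$, the number $\int_{CQ_n}\bar\alpha_nH^{N-k}$ is given by a polynomial in $n$ of degree at most $k$, for all $n$ with $N\ge k$. For every $m$, every class in $H^{2k}(CQ_m,\QQ)$ equals $\bar\alpha_m$ for some stable class $\alpha$.
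\end{thm}

As an application, polynomiality extends from the degree of $\cL^{-1}$ to its Hilbert polynomial.

\begin{cor}\label{cor:hilb}
For each $d\ge3$ there is $\chi_d\in\QQ[n,t]$ such that, for all $n\ge2d-4$ and general $\cL$ of dimension $d$, the Hilbert polynomial of $\cL^{-1}$ is $\chi_d(n,t)$.
\end{cor}

\subsection*{The coefficients of the ML-degree}
Write
\[\phi(n,d)=\sum_{j=0}^{d-1}(-1)^{d-1-j}a_{d,j}\,n^j.\]
For instance, the numbers $12a_{5,j}$ are $12,56,77,40,7$. The analogy with chromatic polynomials, developed in Micha{\l}ek's survey \cite{Mic}, suggests that the sequence $(|a_{d,j}|)_j$ is always log-concave. To our recollection this is conjectured there; nothing below depends on that attribution. It fails for every large $d$.

\begin{thm}\label{thm:bimodal}
As $d\to\infty$, uniformly in $j$,
\[\frac{a_{d,j}}{2^{d-1}}=\frac34\cdot\frac{(\log d)^j}{j!\,d}+\frac14\cdot\frac{(2\log d)^j}{j!\,d^2}+O\Big(\frac1{\log d}\Big).\]
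Hence, for all sufficiently large $d$, the sequence $(|a_{d,j}|)_j$ is not unimodal. In particular, it is not a log-concave sequence without internal zeros.
\end{thm}

\subsection*{Methods}
Section \ref{sec:stable} adapts the stabilization idea behind Thom polynomials and universal formulas for degeneracy loci \cite{Pr}. Section \ref{sec:formula} computes degrees from the growth of spaces of sections, an idea of Kazarnovskii and Brion \cite{Br}; the spaces themselves were described by De Concini and Procesi \cite{DP}. Section \ref{sec:coeff} applies singularity analysis \cite{FO} to the resulting formula, with $n$ as a complex parameter.

\section{Notation and preliminaries}

\subsection{Schur $P$-functions}
We use \cite[III.2, III.8]{Mac}. For a strict partition $\lambda=(\lambda_1>\dots>\lambda_s>0)$ and $n\ge s$,
\begin{equation}\label{eq:P}
P_\lambda(x_1,\dots,x_n)=\sum_{w\in S_n/S_{n-s}}w\Big(x_1^{\lambda_1}\cdots x_s^{\lambda_s}\prod_{i\le s,\ i<j\le n}\frac{x_i+x_j}{x_i-x_j}\Big),
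\end{equation}
and $P_\lambda=0$ for $n<s$. The symmetric function $P_\lambda$ is a polynomial in the odd power sums. So its value $P_\lambda(1^n)$ at $n$ ones is a polynomial in $n$, of degree at most $|\lambda|$ and of the parity of $|\lambda|$. It vanishes at $n=0$ unless $\lambda=\emptyset$.

Put $Q_\lambda=2^sP_\lambda$. Then
\[Q(t):=\sum_{a\ge0}Q_{(a)}(1^n)t^a=\Big(\frac{1+t}{1-t}\Big)^n.\]
For $a>b>0$, the number $Q_{(a,b)}(1^n)$ is the coefficient of $t_1^at_2^b$ in the antisymmetric power series $(Q(t_1)Q(t_2)-1)\frac{t_1-t_2}{t_1+t_2}$. In general $Q_\lambda=\operatorname{Pf}(Q_{(\lambda_i,\lambda_j)})$, where a zero part is appended if $s$ is odd, and $Q_{(a,0)}=Q_{(a)}$.

\subsection{Affine complete quadrics}
The facts on $CQ_n$ recalled here are in \cite{DP} and \cite[Section 3]{MMMSV}. Cohomology has rational coefficients.

Let $V=\CC^n$ and $\Sy_n=S^2V^*$. The class $H$ defines a morphism $CQ_n\to\PP(\Sy_n)$, the simultaneous blow-up of the ideals of minors of all sizes. The boundary divisor over the matrices of corank $s$ has class $S_s=-L_{s-1}+2L_s-L_{s+1}$. The classes $L_c$ are base point free. The variety $CQ_n$ is Fano, so nef line bundles have no higher cohomology. A maximal torus has finitely many fixed points on it, so its odd cohomology vanishes.

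Let $Y_n$ be the total space of $\cO(-H)$ over $CQ_n$. The natural map $\pi:Y_n\to\Sy_n$ is again the simultaneous blow-up of the ideals of minors. The boundary of $Y_n$ is a normal crossing divisor $E_1\cup\dots\cup E_n$. Here $E_s$ lies over the matrices of corank at least $s$, and $E_n\simeq CQ_n$ is the zero section. An $i\times i$ minor vanishes along $E_s$ to order $\max(0,i-n+s)$.

We choose coordinates $x_i$ on the diagonal torus of $GL_n$ so that its weights on $\Sy_n$ are $(x_i+x_j)/2$. We obtain a push-forward
\[\pi_*:H^*_{GL_n}(Y_n)\longrightarrow H^*_{GL_n}(\Sy_n)=\QQ[x_1,\dots,x_n]^{S_n}.\]
Restriction to the centre $\CC^*$ sends all $x_i$ to one class $h$. We have $H^*_{\CC^*}(Y_n)=H^*(CQ_n)[h]$, where $[E_s]=S_s$ for $s<n$ and $[E_n]=h-H$. For $c\ge1$ put
\[M_c=\sum_{s=1}^n\min(s,c)E_s.\]
The formula for $S_s$ gives
\begin{equation}\label{eq:Mc}
[M_c]=L_c+ch\quad\text{in }H^*(CQ_n)[h],\qquad 1\le c\le n.
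\end{equation}

For a possibly inhomogeneous $\beta\in H^*(CQ_n)$, write $\langle\beta\rangle_n=\int_{CQ_n}\beta/(1-H)$. Thus $\phi_{\mathbf c}(n)=\langle L_{c_1}\cdots L_{c_k}\rangle_n$, also when $k>N$.

\begin{lemma}\label{lem:loc}
For $\alpha\in H^*_{GL_n}(Y_n)$ we have $\langle\alpha|_{h=1}\rangle_n=(\pi_*\alpha)(1^n)$.
\end{lemma}
\begin{proof}
The fixed loci of the centre are $E_n\subset Y_n$ and $0\in\Sy_n$. Their normal bundles have Euler classes $h-H$ and $h^{N+1}$. Localization for the proper map $\pi$ gives $(\pi_*\alpha)(h,\dots,h)=h^{N+1}\int_{CQ_n}\alpha/(h-H)$. Put $h=1$.
\end{proof}

\section{Polynomiality for stable classes}\label{sec:stable}

Consider the open set $U\subset\Sy_{n+1}$ where the last diagonal entry is nonzero. Completing the square identifies $U$ with $\Sy_n\times\CC^n\times\CC^*$. The ideal of $(i+1)$-minors on $U$ is then the pull-back of the ideal of $i$-minors on $\Sy_n$. Hence $\pi^{-1}(U)=Y_n\times\CC^n\times\CC^*$.

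It follows that $A\mapsto A\oplus1$ lifts to a $GL_n$-equivariant embedding $\iota:Y_n\to Y_{n+1}$. The resulting square is cartesian and transverse, and $\iota$ is transverse to the boundary strata. Therefore
\begin{equation}\label{eq:base}
\pi_*\iota^*\alpha=(\pi_*\alpha)|_{x_{n+1}=0}.
\end{equation}

\begin{defi}\label{def:stable}
A \emph{stable class} of degree $k$ is a sequence $\alpha_n\in H^{2k}_{GL_n}(Y_n)$, $n\ge1$, with $\iota^*\alpha_{n+1}=\alpha_n$. We define $\bar\alpha_n\in H^{2k}(CQ_n)$ by restricting $\alpha_n$ to the centre and putting $h=H$.
\end{defi}

Stable classes form a graded ring. By transversality it contains the classes $[E_s]$, taken to be zero for $n<s$, and the classes $[M_c]$. It also contains the Chern classes of the virtual bundles $\tau_n=T_{Y_n}-\pi^*T_{\Sy_n}$.

\begin{lemma}\label{lem:surj}
The map $\iota^*:H^*_{GL_{n+1}}(Y_{n+1})\to H^*_{GL_n}(Y_n)$ is surjective.
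\end{lemma}
\begin{proof}
The orbits of $Y_n$ are the boundary strata, indexed by the sets $J=\{s_1<\dots<s_r\}\subseteq\{1,\dots,n\}$; we put $s_0=0$. A point of the stratum consists of a flag $K_1\subset\dots\subset K_r\subseteq V$ with $\dim K_i=s_i$, a nondegenerate form on $V/K_r$, and a nondegenerate form up to scalar on each $K_i/K_{i-1}$. Its stabilizer has reductive quotient
\[O_{n-s_r}\times\prod_iGO_{s_i-s_{i-1}}.\]
So the equivariant cohomology of every orbit lies in even degrees.

Add the orbits one at a time, by increasing codimension. The Gysin sequences break into short exact sequences, and by transversality they commute with $\iota^*$. It therefore suffices to prove surjectivity for each orbit of $Y_{n+1}$.

If $n+1\in J$, the orbit does not meet $Y_n$. Otherwise the map is induced by $O_m\subset O_{m+1}$, with $m=n-s_r$, and by the identity on the other factors. The map $H^*(BO_{m+1})\to H^*(BO_m)$ is onto, since Pontryagin classes generate both rings.
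\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By \eqref{eq:base}, the polynomials $\pi_*\alpha_n$ come from a single symmetric function $F$ of degree $k$. For $N\ge k$, Lemma \ref{lem:loc} gives
\[\int_{CQ_n}\bar\alpha_nH^{N-k}=\langle\alpha_n|_{h=1}\rangle_n=F(1^n).\]
Every power sum takes the value $n$ at $1^n$. So $F(1^n)$ is a polynomial of degree at most $k$.

Since $CQ_m$ has no odd cohomology, $H^*_{GL_m}(Y_m)\to H^*(CQ_m)[h]$ is surjective modulo $h$. Its image is a graded subring containing $h$, which is the image of $(x_1+\dots+x_m)/m$. So the map is surjective. Lift a given class of $CQ_m$ to $\alpha_m$. Extend it to $n<m$ by restriction, and to $n>m$ by Lemma \ref{lem:surj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
Take $\cL\subset\Sy_n$ general, and let $X\subset CQ_n$ be the smooth preimage of $\PP(\cL)$. Putting $h=H$ turns $\tau_n$ into $T_{CQ_n}+\cO-(N+1)\cO(H)$. Riemann--Roch gives
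\[\chi(X,tL_1)=\int_{CQ_n}e^{t(\bar M_1-H)}\,\overline{\operatorname{td}(\tau)}_n\Big(\frac H{1-e^{-H}}\Big)^dH^{N+1-d}.\]
By Theorem \ref{thm:stable} this is a polynomial $\chi_d(n,t)$.

Let $\Gamma\subset\PP(S^2V^*)\times\PP(S^2V)$ be the closure of the graph of inversion, and let $p:CQ_n\to\Gamma$ be the projection. Multiplication of sections of globally generated line bundles on $CQ_n$ is surjective \cite{CM}. Apply this, and the vanishing of higher cohomology, to large multiples of $H+L_1$. We get $p_*\cO=\cO_\Gamma$ and $R^ip_*\cO=0$ for $i>0$.

The general equations of $\cL$ form regular sequences on both $CQ_n$ and $\Gamma$. By Bertini they cut out a reduced scheme $\Gamma_\cL=p(X)$. The Koszul complexes give $\chi(\Gamma_\cL,\cO(0,t))=\chi(X,tL_1)$. It remains to show that $\Gamma_\cL\to\PP(S^2V)$, whose image is $\cL^{-1}$, is a closed embedding.

Its scheme-theoretic fibre over $B$ lies in $\PP\{A\in\cL:AB\in\CC\cdot\mathrm{Id}\}$. If this space has positive dimension, then $B$ is singular, and a nonzero vector in its image is killed by a two-dimensional subspace of $\cL$. For a fixed vector this is a condition of codimension $2(n-d+2)$ on $\cL$. When $n\ge2d-4$ this exceeds $\dim\PP(V)=n-1$, so no such vector exists. Thus every nonempty fibre is a reduced point, and the proper map is a closed embedding.
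\end{proof}

\section{A formula for the characteristic numbers}\label{sec:formula}

\begin{defi}
Let $\lambda$ be a strict partition with $s$ parts, and let $\mu$ be any partition. Put $m_j=\mu_1+\dots+\mu_j$ and $\Delta_s=\{y_1>\dots>y_s>0\}$. We define
\[f_\lambda(y)=\det\Big(\frac{y_i^{\lambda_j-1}}{(\lambda_j-1)!}\Big)_{i,j\le s},\qquad
\vol_\lambda(\mu)=\int_{\substack{y\in\Delta_s\\y_1+\dots+y_j\le m_j\ (j\le s)}}f_\lambda(y)\,dy,\]
and $\vol_\emptyset(\mu)=1$. These are nonnegative rational numbers, independent of $n$.
\end{defi}

\begin{thm}\label{thm:formula}
Let $\mu$ be the partition whose columns have lengths $c_1,\dots,c_r$. For all $k\ge0$ and $n\ge\max c_i$,
\[\big\langle(L_{c_1}+\dots+L_{c_r}+|\mu|)^k\big\rangle_n=k!\sum_{\lambda\vdash k\text{ strict}}\vol_\lambda(\mu)\,P_\lambda(1^n).\]
\end{thm}

\begin{proof}
Let $M=\sum_iM_{c_i}=\sum_sm_sE_s$. By \eqref{eq:Mc} and Lemma \ref{lem:loc}, it suffices to prove
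\begin{equation}\label{eq:equiv}
\pi_*e^{M}=\sum_\lambda\vol_\lambda(\mu)P_\lambda(x_1,\dots,x_n).
\end{equation}

\emph{Step 1: sections.} The $GL_n$-module $\CC[\Sy_n][\det^{-1}]$ is multiplicity free. Its summands have highest weights $(2\nu_n,\dots,2\nu_1)$, for all integers $\nu_1\le\dots\le\nu_n$. The highest weight vector is $d_n^{\nu_1}d_{n-1}^{\nu_2-\nu_1}\cdots d_1^{\nu_n-\nu_{n-1}}$, where $d_i$ is the leading principal $i$-minor. Its order along $E_s$ is $\nu_1+\dots+\nu_s$. So the summands of $H^0(Y_n,\cO(M))$ are indexed by the lattice points of
\[C_\mu=\{\nu\in\mathbb R^n:\nu_1\le\dots\le\nu_n,\ \ \nu_1+\dots+\nu_s\ge-m_s\text{ for all }s\}.\]

\emph{Step 2: an integral formula.} The restriction of $\cO(M)$ to $E_n$ is the nef bundle $\cO(\sum L_{c_i})$. The space $H^0(Y_n,\cO(M))$ is the sum of the spaces of sections of its twists by $jH$, $j\ge0$. These twists have no higher cohomology. Apply the holomorphic Lefschetz formula to each of them and sum over $j$. With Weyl's character formula we get, for general $x_i>0$,
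\[\sum_{\nu\in C_\mu\cap\mathbb Z^n}\frac{\det\big(e^{-x_i(\nu_j+(j-1)/2)}\big)}{\prod_{i<j}(e^{-x_j/2}-e^{-x_i/2})}=\sum_p\frac{e^{M|_p}}{\prod_w(1-e^{-w})}.\]
Here $p$ runs over the torus fixed points of $Y_n$, and $w$ over the tangent weights at $p$.

Replace $\mu$ by $a\mu$ and $x$ by $x/a$, divide by $a^{N+1}$, and let the integer $a$ tend to infinity. The right side tends to $\sum_pe^{M|_p}/\prod w$. By localization this is $\pi_*e^M/\prod_{i\le j}\frac{x_i+x_j}2$. The left side is a Riemann sum of an exponentially decreasing function, and tends to $Z_\mu(x)/\prod_{i<j}\frac{x_i-x_j}2$, where
\[Z_\mu(x)=\int_{C_\mu}\det(e^{-x_i\nu_j})\,d\nu.\]
Taking first $\mu=\emptyset$, we conclude that
\[Z_\emptyset(x)=\prod_i\frac1{x_i}\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},\qquad\pi_*e^M=\frac{Z_\mu(x)}{Z_\emptyset(x)}.\]

\emph{Step 3: expansion.} Split $C_\mu$ according to the number $s$ of negative coordinates, and put $y_j=-\nu_j$ for $j\le s$. Since the $m_j$ are nondecreasing, the inequalities on more than $s$ coordinates follow from the $s$-th one. So, up to measure zero, this piece is the product of the domain defining $\vol_\lambda(\mu)$ with $\{0\le\nu_{s+1}\le\dots\le\nu_n\}$.

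Expand the determinant along its first $s$ columns, and use the Cauchy--Binet formula
\[\det(e^{x_iy_j})_{i,j\le s}=\sum_{\lambda_1>\dots>\lambda_s>0}\det(x_i^{\lambda_j-1})\,f_\lambda(y).\]
Since $Z_\emptyset$ is antisymmetric, the coefficient of $\vol_\lambda(\mu)$ in $Z_\mu/Z_\emptyset$ is
\[\sum_{w\in S_n/S_{n-s}}w\Big(x_1^{\lambda_1-1}\cdots x_s^{\lambda_s-1}\,\frac{Z_\emptyset(x_{s+1},\dots,x_n)}{Z_\emptyset(x_1,\dots,x_n)}\Big).\]
This is $P_\lambda$ by \eqref{eq:P}, which proves \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\mu^S$ be the partition with columns $c_i$, $i\in S$. Polarizing Theorem \ref{thm:formula} gives, for $n\ge\max c_i$,
\[\Psi_{\mathbf c}(n):=\Big\langle\prod_{i=1}^k(L_{c_i}+c_i)\Big\rangle_n=\sum_{\lambda\vdash k\text{ strict}}\ \sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\vol_\lambda(\mu^S)\,P_\lambda(1^n).\]
So $\Psi_{\mathbf c}$ is a polynomial of degree at most $k$ and of the parity of $k$. It vanishes at $0$ if $k>0$. Moreover
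\begin{equation}\label{eq:phiPsi}
\phi_{\mathbf c}(n)=\sum_S\Psi_{\mathbf c_S}(n)\prod_{i\notin S}(-c_i).
\end{equation}
This proves polynomiality and gives the value at $0$. By parity, for $n\ge\max c_i$,
\[(-1)^k\phi_{\mathbf c}(-n)=\sum_S\Psi_{\mathbf c_S}(n)\prod_{i\notin S}c_i=\Big\langle\prod_i(L_{c_i}+2c_i)\Big\rangle_n,\]
which is the reciprocity law.

For the degree, take $n$ large. The classes $\bar M_c=L_c+cH$ are nef, and $\bar M_c-\bar M_1$ is effective. Hence $\Psi_{\mathbf c}(n)\ge\Psi_{(1,\dots,1)}(n)\ge P_{(k)}(1^n)$, since $k!\vol_{(k)}((1))=1$. The last polynomial has degree $k$. So $\Psi_{\mathbf c}$ has degree $k$, and by \eqref{eq:phiPsi} so does $\phi_{\mathbf c}$.
\end{proof}

\begin{ex}
We have $\vol_{(3)}(\mu)=\mu_1^3/6$ and $\vol_{(2,1)}(\mu)=\mu_1^3/6-(\mu_1-\mu_2)^3/12$. For $k=3$ the right side of Theorem \ref{thm:formula} is therefore $\mu_1^3n^3-(\mu_1-\mu_2)^3\binom{n+1}3$. This gives $\phi_{(1,1,1)}=(n-1)^3-\binom{n+1}3$ and $\phi_{(1,1,2)}=(n-1)^2(n-2)$, in agreement with \cite{Man}.
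\end{ex}

\section{Bimodality of the coefficients}\label{sec:coeff}

In this section $\eta=1/10$, and $n$ is a complex number with $|n|\le1+\eta$. All estimates are uniform in $n$, and $c,C$ denote positive constants. Put
\[\Psi_k(n)=k!\sum_{\lambda\vdash k\text{ strict}}\vol_\lambda((1))P_\lambda(1^n),\qquad G(v)=\sum_{k\ge0}\Psi_k(n)v^{-k}.\]
Let $\Phi_k(n)=(-1)^k\phi(-n,k+1)=\sum_ja_{k+1,j}n^j$. By \eqref{eq:phiPsi} and parity, $\Phi_k=\sum_j\binom kj\Psi_j$. Equivalently,
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\Phi_k(n)t^k=\frac{G(1+\varepsilon)}{1-t},\qquad\varepsilon=\frac{1-2t}t.
\end{equation}
We will show that $G$ has two leading singular terms at $v=1$, of orders $\varepsilon^{-n}$ and $\varepsilon^{1-2n}$. Each of them produces one Poisson law.

\subsection{A Pfaffian generating function}
Put
\[q(z)=\Big(\frac{z+1}{z-1}\Big)^n,\qquad r(z,w)=\frac{w-z}{w+z},\qquad\kappa(z,w)=\big(q(z)q(w)-1\big)r(z,w).\]
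The function $q$ is holomorphic on $\PP^1\setminus[-1,1]$, with $q(\infty)=1$. As $q(z)q(-z)=1$, the function $\kappa$ is holomorphic on the square of this set. Let $\oint$ denote $1/(2\pi i)$ times the integral over a positive loop around $[-1,1]$. Define entire functions
\[g(y)=\oint q(z)e^{(z-1)y}dz,\qquad K(x,y)=\oint\!\oint\kappa(z,w)e^{(z-1)x+(w-1)y}dz\,dw.\]

We multiply alternating functions by the signed shuffle product $\wedge$. For example, $(f\wedge g)(x,y)=f(x)g(y)-g(x)f(y)$. The components of the exponential $e^K$ are the Pfaffians $\operatorname{Pf}(K(y_i,y_j))$. For a sequence $F=(F_s)_{s\ge0}$, with $F_s$ alternating in $s$ variables, and for an angle $\theta$, put
\[I_\varepsilon(F)=\sum_{s\ge0}2^{-s}\int_{e^{i\theta}\Delta_s}F_s(y)\,e^{-\varepsilon\sum y_i}\,dy.\]
We use Hadamard's inequality in the following form. If an $m\times m$ skew-symmetric matrix satisfies $|b_{ij}|\le u_iu_j$, then its Pfaffian is at most $m^{m/4}\prod u_i$ in modulus.

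\begin{lemma}\label{lem:G}
The series $G$ extends holomorphically to $\PP^1\setminus[-1,1]$, and is uniformly bounded on compact subsets. If $\re(ve^{i\theta})>|\cos\theta|$, then
\[G(v)=I_{v-1}\big(e^K\wedge(1+g)\big).\]
\end{lemma}
\begin{proof}
Let $\lambda\vdash k$ have $s$ parts. By homogeneity, for $\re(ve^{i\theta})>0$,
\[k!\vol_\lambda((1))\,v^{-k}=\int_{e^{i\theta}\Delta_s}f_\lambda(y)e^{-v\sum y_i}dy.\]
Bounding the determinant by the permanent gives $\int_{\Delta_s}|f_\lambda|e^{-\sum y_i}dy\le1$. Cauchy's and Hadamard's inequalities give $|Q_\lambda(1^n)|\le C^k$. So $G$ converges for large $|v|$, and we may sum under the integral when $\re(ve^{i\theta})$ is large.

We have $\oint z^{-a}e^{zy}dz=y^{a-1}/(a-1)!$ for $a\ge1$, and the integral vanishes for $a=0$. The Pfaffian formula for $Q_\lambda$ and multilinearity therefore give
\[e^{-\sum y_i}\sum_{\lambda_1>\dots>\lambda_s>0}Q_\lambda(1^n)f_\lambda(y)=\big(e^K\wedge(1+g)\big)_s(y).\]
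This proves the identity when $\re(ve^{i\theta})$ is large.

Now take loops at distance $\delta$ from $[-1,1]$. By Hadamard's inequality the $s$-th integrand of $I_{v-1}$ is at most
\[C_\delta^s\,s^{s/4}\prod_i\exp\big(-(\re(ve^{i\theta})-|\cos\theta|-\delta)|y_i|\big).\]
Integration over $\Delta_s$ contributes a factor $1/s!$. So the series converges locally uniformly on the stated half-plane. These half-planes cover $\CC\setminus[-1,1]$. A nonempty intersection of two of them is convex and unbounded, so the continuations agree.
\end{proof}

\subsection{Decomposition of the kernel}
Write $|y|_+=1+|y|$ and $\omega(y)=|y|_+^{\eta-2}$. We denote by $g'$ the derivative of $g$.

\begin{lemma}\label{lem:K}
The following hold for $x,y$ in the sector $|\arg|\le\pi/4$.
\begin{enumerate}
\item We have $g(y)=O(|y|_+^\eta)$ and $g'(y)=O(|y|_+^{\eta-1})$. For $|y|\ge1$,
\[g(y)=\frac{2^n}{\Gamma(n)}y^{n-1}+O(|y|^{\eta-1}).\]
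\item There are functions $\rho_0(y),\rho_1(y)=O(\omega(y))$ and an alternating function $\rho(x,y)=O(\omega(x)\omega(y))$, all holomorphic in $n$, such that
\[K=\tfrac12\,g\wedge g'+g\wedge\rho_0+g'\wedge\rho_1+\rho.\]
\item For $n=1$ we have $\rho_0=0$, $\rho_1(y)=-e^{-2y}$ and $\rho=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta$ be the solid triangle with vertices $1$ and $1+4e^{\pm7\pi i/8}$. On $\Theta$ we have $\re((z-1)y)\le-c|z-1||y|$. As our loop we take the boundary of $\Theta\cup\{|z-1|\le1/4\}$. It consists of a circular arc $\gamma_0$ and a polygonal path $\gamma_1\subset\Theta$. Its distance from $-1$ is $2\sin(\pi/8)>3/4$.

(1) Shrink the arc to radius $1/(4|y|_+)$, prolonging $\gamma_1$ along the sides of $\Theta$. On this contour $q(z)=O(|z-1|^{-1-\eta})$, which gives the two bounds. Near $z=1$ we have $q(z)=2^n(z-1)^{-n}+O(|z-1|^{-\eta})$, and the part $|z-1|\ge1/4$ contributes an exponentially small term. Hankel's integral for $1/\Gamma(n)$ gives the asymptotic formula.

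(2) Let $D$ be the disc $|z-1|<1/3$. Suppose that $F$ is bounded by $1$ on $\gamma_1$. Suppose also that $F=(z-1)^2qF_1+F_2$ on $\gamma_0$, with $F_1,F_2$ holomorphic and bounded by $1$ on $D$. Then
\begin{equation}\label{eq:small}
\int_{\gamma_0\cup\gamma_1}F(z)e^{(z-1)y}dz=O(\omega(y)).
\end{equation}
Indeed, $\gamma_1$ contributes $O(e^{-c|y|})$. So does $F_2$, after we replace $\gamma_0$ by its chord. For the remaining term, replace $\gamma_0$ by the two radii to its endpoints. On them the integrand is $O(|z-1|^{1-\eta}e^{-c|z-1||y|})$, which proves \eqref{eq:small}.

Let $T_z$ be the operator taking the Taylor polynomial of degree one at $z=1$, and similarly for $T_w$. Put
\[\rho_i(y)=\oint q(w)\,\big((1-T_w)\partial_z^ir\big)(1,w)\,e^{(w-1)y}dw,\qquad i=0,1.\]
By \eqref{eq:small}, $\rho_i=O(\omega)$. With $r_2=(1-T_z)(1-T_w)r$ we have
\[r=\tfrac12(w-z)+T_z(1-T_w)r+T_w(1-T_z)r+r_2,\]
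because $T_zT_wr=(w-z)/2$. Substituting this into the term $q(z)q(w)r$ of $\kappa$ gives the asserted decomposition, with
\[\rho(x,y)=\oint\!\oint\big(q(z)q(w)r_2(z,w)-r(z,w)\big)e^{(z-1)x+(w-1)y}dz\,dw.\]
The bracket, like $\kappa$, has no pole on $z+w=0$, so it is bounded on $\gamma_1\times\gamma_1$. If one variable lies in $D$ and the other in $D\cup\gamma_1$, then $|z+w|>1/3$. There $r$ and $r_2/((z-1)^2(w-1)^2)$ are holomorphic and bounded. We may thus apply \eqref{eq:small} first in $w$ and then in $z$. This gives $\rho=O(\omega(x)\omega(y))$.

(3) For $n=1$ the integrand defining $\rho_i$ can have a pole only at $w=-1$. We have $q(w)r(1,w)=1$ and $q(w)\partial_zr(1,w)=-2w/(w^2-1)$. The residues give $\rho_0=0$ and $\rho_1=-e^{-2y}$. Moreover $g=2$, and $K=0$ because $Q_{(a,b)}$ vanishes in one variable for $a>b>0$. Hence $\rho=0$.
\end{proof}

\subsection{The singularity at $v=1$}

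\begin{prop}\label{prop:sing}
Let $0<|\varepsilon|\le1/2$ and $|\arg\varepsilon|\le2\pi/3$. If $\re n\le3/4$, then $G(1+\varepsilon)=O(|\varepsilon|^{-3/4})$. If $\re n\ge3/4$, then
\[G(1+\varepsilon)=A_1(n)\varepsilon^{-n}+A_2(n)\varepsilon^{1-2n}+O(|\varepsilon|^{-3/4}).\]
The functions $A_1,A_2$ are bounded, and holomorphic in the interior of their domain. Moreover $A_1(1)=3/4$ and $A_2(1)=1/4$.
\end{prop}
\begin{proof}
Take $\theta=-\pi/4$ if $\arg\varepsilon\ge0$, and $\theta=\pi/4$ if $\arg\varepsilon\le0$. All variables run over the ray $e^{i\theta}\mathbb R_+$, on which $\re(\varepsilon y)\ge c|\varepsilon||y|$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:four}
e^K\wedge(1+g)=e^\rho\wedge\Big(1+g'\wedge\rho_1+g\wedge(1+\rho_0)+g\wedge g'\wedge\big(\tfrac12+\rho_1-\rho_0\wedge\rho_1\big)\Big).
\end{equation}
This is a sum of four terms, of the forms $R$, $g'\wedge R$, $g\wedge R$ and $g\wedge g'\wedge R$. In each case Hadamard's inequality gives $|R_m(y)|\le C^{m+1}m^{m/4}\prod\omega(y_i)$.

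For $y\in e^{i\theta}\Delta_m$ put $Y=|y_1|_+$, with $Y=1$ if $m=0$. Integration over $y_2,\dots,y_m$ contributes $C^m/(m-1)!$. Hence
\begin{equation}\label{eq:mom}
\sum_m(m+1)\int|R_m|\,Y^{3/5}|dy|=O(1),\qquad\sum_m\int|R_m|\,Y^{1+\eta}\,\big|e^{-\varepsilon\sum y_i}\big|\,|dy|=O(|\varepsilon|^{-2\eta}).
\end{equation}
Since $\int|g'(x)e^{-\varepsilon x}|\,|dx|=O(|\varepsilon|^{-\eta})$, the first two terms contribute $O(|\varepsilon|^{-\eta})$ to $G$.

For the other two, put
\[J_1=\int g(x)e^{-\varepsilon x}dx,\qquad J_2=\iint\operatorname{sgn}(|x|-|x'|)\,g(x)g'(x')e^{-\varepsilon(x+x')}dx\,dx'.\]
Both are $O(|\varepsilon|^{-1-2\eta})$. Fix the arguments $y$ of $R_m$, and integrate first over the arguments of $g$ and $g'$. The shuffle signs insert into these integrals the factors $\sigma(x)$ and $\sigma(x')$, where $\sigma(x)=\prod_i\operatorname{sgn}(|x|-|y_i|)$. Note that $\sigma(x)=1$ for $|x|>|y_1|$.

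For $g\wedge R$ the inner integral is therefore $J_1+O(Y^{1+\eta})$. For $g\wedge g'\wedge R$, first replace $\sigma(x)$ by $1$, at a cost $O(Y^{1+\eta}|\varepsilon|^{-\eta})$. Then write $\sigma(x')=1+(\sigma(x')-1)$. The second summand is supported on $|x'|\le|y_1|$, where the integral over $x$ is $J_1+O(Y^{1+\eta})$. So the inner integral is
\[J_2+J_1\int g'(x')(\sigma(x')-1)e^{-\varepsilon x'}dx'+O(Y^{1+\eta}|\varepsilon|^{-\eta}).\]
By \eqref{eq:mom}, all these errors contribute $O(|\varepsilon|^{-3\eta})$ to $G$.

In the coefficients of $J_1$ and $J_2$ we now replace the exponentials by $1$. We use $|e^{-\zeta}-1|\le2|\zeta|^{1/2}$ for $\re\zeta\ge0$, together with $\int|g'(\sigma-1)|\,|dx'|=O(Y^\eta)$. By the first bound in \eqref{eq:mom}, the coefficients change by $O(|\varepsilon|^{1/2})$. So $G$ changes by $O(|\varepsilon|^{-7/10})$. We obtain
\[G(1+\varepsilon)=b_1(n)J_1+b_2(n)J_2+O(|\varepsilon|^{-3/4}).\]
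Here $b_1,b_2$ are bounded holomorphic functions, depending on $\varepsilon$ at most through $\theta$, and
\[b_2=\tfrac14\,I_0\Big(e^\rho\wedge\big(\tfrac12+\rho_1-\rho_0\wedge\rho_1\big)\Big).\]
Lemma \ref{lem:K}(3) gives $b_2(1)=\frac14\big(\frac12-\frac12\int e^{-2y}dy\big)=\frac1{16}$.

It remains to evaluate $J_1$ and $J_2$. With $f=ge^{-\varepsilon x}$ we have $g'e^{-\varepsilon x}=f'+\varepsilon f$. The term $\varepsilon f$ drops out of $J_2$ by antisymmetry. Integrating $f'$ gives
\[J_2=2\int g(x)^2e^{-2\varepsilon x}dx-g(0)J_1.\]
If $\re n\le3/4$, then $g=O(|x|_+^{-1/4})$ by Lemma \ref{lem:K}(1), so $J_1,J_2=O(|\varepsilon|^{-3/4})$. If $\re n\ge3/4$, the same lemma gives
\[J_1=2^n\varepsilon^{-n}+O(|\varepsilon|^{-\eta}),\qquad2\int g^2e^{-2\varepsilon x}dx=\frac{4\Gamma(2n-1)}{\Gamma(n)^2}\varepsilon^{1-2n}+O(|\varepsilon|^{-2\eta}).\]
This proves the expansion, with $A_1=2^n(b_1-g(0)b_2)$ and $A_2=4b_2\Gamma(2n-1)/\Gamma(n)^2$.

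Both choices of $\theta$ are allowed for $\varepsilon>0$. For real $n\in(1,1+\eta)$ the expansion determines its coefficients, so $A_1,A_2$ do not depend on $\theta$. We have $A_2(1)=4b_2(1)=1/4$. Finally, for $n=1$ we have $\Psi_k=1$ and $G=1+1/\varepsilon$. Hence $A_1(1)=3/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bimodal}]
We use the transfer theorem of Flajolet and Odlyzko \cite[Theorem 1]{FO}. Suppose that $F$ is holomorphic on
\[\Omega=\{u:\ |u|<3/2,\ u\ne1,\ |\arg(1-u)|<3\pi/5\},\]
and that $|F(u)|\le C_F|1-u|^{-3/4}$ there. Then its $k$-th Taylor coefficient is $O(C_Fk^{-1/4})$, with an absolute implied constant.

Put $u=2t$ in \eqref{eq:gen}, so that $\varepsilon=2(1-u)/u$. By Lemma \ref{lem:G}, the function $\sum_k2^{-k}\Phi_k(n)u^k$ is holomorphic on $\Omega$, and uniformly bounded away from $u=1$. For $\re n\ge3/4$, Proposition \ref{prop:sing} shows that it equals
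\[2^{1-n}A_1(n)(1-u)^{-n}+2^{2-2n}A_2(n)(1-u)^{1-2n}+O(|1-u|^{-3/4}).\]
The coefficient of $u^k$ in $(1-u)^{-a}$ is $k^{a-1}(1/\Gamma(a)+O(1/k))$, locally uniformly in $a$. With $k=d-1$ we obtain
\[2^{1-d}\Phi_{d-1}(n)=B_1(n)d^{n-1}+B_2(n)d^{2n-2}+O(d^{-1/4}).\]
Here $B_1=2^{1-n}A_1/\Gamma(n)$ and $B_2=2^{2-2n}A_2/\Gamma(2n-1)$, so $B_1(1)=3/4$ and $B_2(1)=1/4$. For $\re n\le3/4$ the same argument bounds the left side by $O(d^{-1/4})$.

Thus, on the whole circle $|n|=1$,
\[2^{1-d}\Phi_{d-1}(n)=\tfrac34d^{n-1}+\tfrac14d^{2n-2}+O\big(|n-1|\,d^{\re n-1}+d^{-1/4}\big).\]
The error has mean $O(1/\log d)$ over the circle, since $\int_{-\pi}^\pi|\vartheta|\,d^{\cos\vartheta-1}d\vartheta=O(1/\log d)$. Cauchy's formula for the coefficient of $n^j$ gives the stated asymptotics.

By Stirling's formula, $2^{1-d}a_{d,j}\ge c/\sqrt{\log d}$ for $j=\lfloor\log d\rfloor$ and for $j=\lfloor2\log d\rfloor$, once $d$ is large. For $j=\lfloor\frac32\log d\rfloor$ both Poisson terms are $O(d^{-c})$, so $2^{1-d}|a_{d,j}|=O(1/\log d)$. Hence the sequence is not unimodal.
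\end{proof}

\section{Future directions}

Our proof of Theorem \ref{thm:bimodal} gives no explicit value of $d$, and it would be interesting to find the first failure of log-concavity. We have not decided whether all the numbers $a_{d,j}$ are positive. We also do not know whether the bound $n\ge2d-4$ in Corollary \ref{cor:hilb} can be lowered.

\end{document}
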